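\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Integral forms for framed vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\theoremstyle{definition}\newtheorem{exam}[rema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zh}{\mathbb{Z}[\frac{1}{2}]}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

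\begin{abstract}
\noindent We determine which even integral combinations of the vectors in a Virasoro frame lie together in an integral form of a framed vertex operator algebra, with or without the conformal vector $\omega$. In particular, every framed vertex operator algebra of even central charge has an integral form containing $\omega$, and we decide exactly when McRae's integral forms of $L(\frac{1}{2},0)^{\otimes n}$ extend to such an algebra. Besides the integrality of lowest weights, there is exactly one further obstruction, a parity condition on intersections of five codewords. As an application, we show that the form McRae proposed for $V_{E_8}$ extends, and that none of his code forms extends to the moonshine module.
\end{abstract}

\section{Introduction}

A simple vertex operator algebra $V$ is framed if its conformal vector is a sum $\omega=\omega^{(1)}+\cdots+\omega^{(n)}$ of vectors generating commuting copies of $L(\frac{1}{2},0)$ (\cite{DMZ}, \cite{DGH}). The lattice vertex operator algebra $V_{E_8}$ and the moonshine module $V^\natural$ are the best-known examples. Much of the structure of $V$ is recorded in a binary code $\cD$ on $\Omega=\{1,\ldots,n\}$, whose words mark the positions of the factors $L(\frac{1}{2},\frac{1}{16})$ in the irreducible $L(\frac{1}{2},0)^{\otimes n}$-submodules of $V$. One may therefore hope to read off from $\cD$ which integral forms $V$ has.

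The starting point is the work of McRae \cite{M2}. For $n\in4\Z$ and an even binary code $\cC$ which contains $\Omega$ and separates its points, Theorem 5.3 of \cite{M2} states that the vectors
\begin{equation}\label{codegens}
 \omega-2\sum_{i\in T}\omega^{(i)},\qquad T\in\cC,
\end{equation}
generate an integral form $L(\frac{1}{2},0)^{\otimes n}_\cC$ of $L(\frac{1}{2},0)^{\otimes n}$. McRae also found integral forms in certain modules and proposed assembling them into an integral form of a framed vertex operator algebra. He could show only that vertex operators take values in the dual lattice, and the problem was left open. Dong, Lam and Ren \cite{DLR} later constructed a $\Zh$-form in every framed vertex operator algebra, which leaves the prime $2$. Forms over $\Z$ are known in particular cases: Dong and Griess \cite{DG} obtained them for lattice vertex operator algebras, certain fixed-point subalgebras, and $V^\natural$, and Carnahan \cite{C} obtained a self-dual form of $V^\natural$. These constructions do not say which combinations of the $\omega^{(i)}$ an integral form can contain.

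Our main result, Theorem \ref{main}, extends McRae's theorem from tensor powers to all framed vertex operator algebras and from codes to arbitrary sets of integer vectors, with conditions that are necessary as well as sufficient. For $b\in\Z^n$ and $U\subseteq\Omega$, set
\begin{equation*}
 \omega_b=\sum_{i\in\Omega}b_i\omega^{(i)},\qquad b(U)=\sum_{i\in U}b_i,
\end{equation*}
and let $bb'$ denote the coordinatewise product. We prove that for any $\cB\subseteq\Z^n$, some integral form of $V$ contains all the vectors $2\omega_b$, $b\in\cB$, if and only if
\begin{align}
 b(\alpha)&\in8\Z,\label{condone}\\
 (bb')(\alpha\cap\beta\cap\gamma)&\in2\Z\label{condtwo}
\end{align}
for all $b,b'\in\cB$ and $\alpha,\beta,\gamma\in\cD$. The form can be chosen to contain $\omega$ too if and only if, in addition,
\begin{equation}\label{condomega}
 n\in4\Z\quad\text{and}\quad b(\Omega)\in2\Z\ \text{ for all }b\in\cB.
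\end{equation}

Conditions \eqref{condone} and \eqref{condomega} express the integrality of lowest weights and of central terms, and both appear in \cite{M2} for codes. Condition \eqref{condtwo} is of a different kind. When it fails, every irreducible $L(\frac{1}{2},0)^{\otimes n}$-submodule of $V$ may still have an integral form, but the denominators of repeated derivatives of a correlation function grow slowly without bound. This obstruction rules out the forms $L(\frac{1}{2},0)^{\otimes48}_\cC$ for every frame of $V^\natural$.

As in \cite{M1} and \cite{M2}, we construct integral forms from generators. We reduce the problem to bounding the $2$-adic size of the $r$-point functions of the generators, and of all their derivatives in certain directions, by $C^r$ for a constant $C$. The bound rests on two known techniques. One is bosonization, which expresses a product of two Ising conformal blocks through lattice vertex operators (see \cite{AS} and its references). The other is Dwork's method of expanding algebraic functions at a generic point of the Gauss norm (see \cite{DGS}). The main work is to control a square root at the prime $2$, and for this we use an auxiliary framed vertex operator algebra provided by a theorem of Lam and Yamauchi \cite{LY}. At odd primes we use the form of \cite{DLR}.

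The paper is arranged as follows. Section 2 collects the results we quote on integral forms and framed vertex operator algebras. Section 3 describes the conformal blocks of $L(\frac{1}{2},0)$, and Section 4 estimates their derivatives. Section 5 proves the main theorem, and Section 6 applies it to codes, $V_{E_8}$ and $V^\natural$. For general terminology we refer to \cite{FHL} and \cite{FLM}.

\section{Integral forms and framed vertex operator algebras}

For $R=\Z$ or $\Zh$, an \textit{$R$-form} of a vertex operator algebra $V$ is a graded vertex subring which meets each weight space $V_{(m)}$ in the $R$-span of a basis. A $\Z$-form is also called an \textit{integral form}. We need two facts from Section 2 of \cite{M1}. The vertex subring generated by a set of vectors is spanned by the products of their modes applied to $\vac$. Moreover, any integral form meets $\C\vac$ in $\Z\vac$.

Write $M_h=L(\frac{1}{2},h)$ for $h=0,\frac{1}{2},\frac{1}{16}$. The fusion rules of these modules are
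\begin{equation*}
 M_{1/2}\times M_{1/2}=M_0,\qquad M_{1/2}\times M_{1/16}=M_{1/16},\qquad M_{1/16}\times M_{1/16}=M_0+M_{1/2}.
\end{equation*}
The irreducible $M_0^{\otimes n}$-modules are $W_H=M_{h_1}\otimes\cdots\otimes M_{h_n}$ for $H=(h_1,\ldots,h_n)$. Every intertwining operator among them is a tensor product of intertwining operators for $M_0$ \cite{DMZ}.

Now let $V$ be framed, with frame $\omega^{(1)},\ldots,\omega^{(n)}$. The following facts are in Section 2 of \cite{DGH}. The weights of $V$ are non-negative, $V_{(0)}=\C\vac$, and $V$ is a finite direct sum of modules $W_H$. For $\alpha\subseteq\Omega$, let $V^\alpha$ be the sum of the submodules $W_H$ with $\{i\,\vert\,h_i=\frac{1}{16}\}=\alpha$. Then
\begin{equation*}
 \cD=\{\alpha\subseteq\Omega\,\vert\,V^\alpha\neq0\}
\end{equation*}
is a binary linear code, the \textit{$\frac{1}{16}$-code} of $V$, and $|\alpha|\in8\Z$ for all $\alpha\in\cD$. For $\alpha,\beta\in\cD$ and any non-zero $v\in V^\beta$,
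\begin{equation}\label{grading}
 \mathrm{span}\{u_mv\,\vert\,u\in V^\alpha,\ m\in\Z\}=V^{\alpha+\beta}.
\end{equation}
We will use two existence theorems.

\begin{theo}[\cite{DLR}, Section 13]\label{dlr}
Every framed vertex operator algebra has a $\Zh$-form containing the vectors of the frame.
\end{theo}

\begin{theo}[\cite{LY}, Theorem 10 and Remark 6]\label{ly}
Suppose a binary linear code has length divisible by $16$, contains the all-ones word, and has all weights divisible by $8$. Then it is the $\frac{1}{16}$-code of a holomorphic framed vertex operator algebra.
\end{theo}

Let $L^{(i)}(m)$ and $L_b(m)$ be the Virasoro-indexed modes of $\omega^{(i)}$ and $\omega_b$. Then
\begin{equation}\label{comm}
 [L_b(m),L_{b'}(k)]=(m-k)L_{bb'}(m+k)+\frac{(bb')(\Omega)}{4}\binom{m+1}{3}\delta_{m+k,0}.
\end{equation}
The identity $b(\alpha+\beta)=b(\alpha)+b(\beta)-2b(\alpha\cap\beta)$ shows that \eqref{condone} implies
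\begin{equation}\label{divis}
 b(\alpha\cap\beta)\in4\Z,\qquad b(\alpha\cap\beta\cap\gamma)\in2\Z\qquad(\alpha,\beta,\gamma\in\cD).
\end{equation}

Throughout, we fix an extension $|\cdot|_2$ of the $2$-adic absolute value to $\C$, with $|2|_2=\frac{1}{2}$. If $s(m)$ is the sum of the binary digits of $m$, then $|m!|_2=2^{s(m)-m}$. Let $\vac'$ be the functional on $V$ which sends $\vac$ to $1$ and vanishes in positive weights. The next lemma shows that integrality can be tested in weight $0$.

\begin{lemma}\label{weightzero}
Let $V$ be framed, with a $\Zh$-form $V_{\Zh}$. Suppose $B\subseteq V_{\Zh}$ is a graded vertex subring which spans $V$ and satisfies $|\langle\vac',v\rangle|_2\leq1$ for all $v\in B$. Then $V_\Z=V_{\Zh}\cap\Z_{(2)}B$ is an integral form of $V$ which contains $B$ and spans $V_{\Zh}$ over $\Zh$.
\end{lemma}
\begin{proof}
Consider the functionals $v\mapsto\langle\vac',Pv\rangle$ on $V_{(m)}$, where $P$ is a product of modes of vectors in $B$. They separate points because $V$ is simple and $B$ spans $V$. They also take values in $\Z_{(2)}$ on $B\cap V_{(m)}$. So finitely many of them embed $\Z_{(2)}B\cap V_{(m)}$ in a free $\Z_{(2)}$-module of finite rank. Hence $\Z_{(2)}B\cap V_{(m)}$ is a full $\Z_{(2)}$-lattice in $\mathbb{Q}V_{\Zh}\cap V_{(m)}$. Its intersection with a full $\Zh$-lattice is a full $\Z$-lattice with the same $\Zh$-span. Finally, $V_\Z$ is an intersection of graded vertex subrings.
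\end{proof}

\section{Conformal blocks for $L(\frac{1}{2},0)$}

For $r\geq1$ we work in the field of iterated series $\C((x_1^{1/8}))\cdots((x_r^{1/8}))$. For $k<l$, powers of $x_{kl}=x_k-x_l$ are expanded in non-negative powers of $x_l$. Let $\K$ be the subfield of elements algebraic over $\C(x)=\C(x_1,\ldots,x_r)$, and let $\E\subseteq\K$ be generated over $\C(x)$ by the $x_{kl}^{1/2}$. Both fields are stable under $\partial_k=\partial/\partial x_k$. By a \textit{monomial} we mean a product of integer powers of the $x_{kl}^{1/2}$. We write $\E(c)$ for the set of linear combinations of monomials whose coefficients satisfy $|\cdot|_2\leq c$.

We extend $|\cdot|_2$ to $\C(x)$ by the Gauss norm, so that the absolute value of a polynomial is the largest absolute value of a coefficient. We then choose an extension to $\K$. Monomials have absolute value $1$. If a rational function has poles only along the $x_{kl}=0$, then its absolute value is the supremum of the absolute values of the coefficients in its expansion. This is because both $x_{kl}$ and $x_{kl}^{-1}$ have integer coefficients.

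Let $\sigma$ be a lowest weight vector of $M_{1/16}$. Fix a non-zero intertwining operator of each type allowed by the fusion rules. We take the module actions for the types $\binom{M_h}{M_0\,M_h}$. We normalize those of types $\binom{M_{1/16}}{M_{1/16}\,M_0}$ and $\binom{M_0}{M_{1/16}\,M_{1/16}}$ by
\begin{equation}\label{normal}
 \cY(\sigma,x)\vac=\sigma+O(x),\qquad\cY(\sigma,x)\sigma=x^{-1/8}(\vac+O(x^2));
\end{equation}
there is no linear term in the second series because $(M_0)_{(1)}=0$. A \textit{block} is a series
\begin{equation*}
 F=\langle\vac',\cY_1(u_1,x_1)\cdots\cY_r(u_r,x_r)\vac\rangle
\end{equation*}
formed from the chosen operators. Its \textit{spin set} is $S=\{k\,\vert\,u_k\in M_{1/16}\}$, which has even size by the fusion rules.

For $S=\{s_1<\cdots<s_{2m}\}$, let $F_S$ be the block with $u_k=\sigma$ for $k\in S$, with $u_k=\vac$ for $k\notin S$, and with all intermediate modules equal to $M_0$ or $M_{1/16}$. Put
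\begin{equation*}
 \Pi_S=\prod_{k<l;\ k,l\in S}x_{kl},\qquad\Phi_S=\Pi_S^{1/4}F_S^2.
\end{equation*}
A \textit{transversal} of $S$ is a subset $A$ which contains $s_1$ and exactly one element of each pair $\{s_{2j-1},s_{2j}\}$. For a transversal $A$ we set $w_A=(\Pi_A\Pi_{S\setminus A})^{1/2}$. The following is the form of bosonization that we need; explicit formulas for blocks of lowest weight vectors are given in \cite{AS}.

\begin{lemma}\label{boson}
\begin{enumerate}
\item For any finite set $X_0\subseteq M_0\cup M_{1/2}\cup M_{1/16}$ there is a constant $C$, independent of $r$, such that every block $F$ with all $u_k\in X_0$ and spin set $S$ satisfies $F\in F_S\Phi_S^{-1}\E(C^r)$.
\item We have $\Phi_S=\sum_Ac_Aw_A$, summed over transversals, where $c_A\in\C$ and
\[|\Phi_S|_2=\max_A|c_A|_2\geq1.\]
\item If $|S|\leq2$, then $\Phi_S=1$. For $S=\{1,2,3,4\}$,
\[\Phi_S=\tfrac{1}{2}\left((x_{13}x_{24})^{1/2}+(x_{14}x_{23})^{1/2}\right).\]
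\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{F}_q$, for $q\in\frac{1}{2}\Z$, be the rank one Heisenberg module generated by the vector $e^q$ of weight $q^2/2$. Let $\theta:\mathcal{F}_q\to\mathcal{F}_{-q}$ be the usual involution. The standard Heisenberg intertwining operators $\cY^{\mathrm{Heis}}$ satisfy $\theta\cY^{\mathrm{Heis}}(u,x)\theta=\cY^{\mathrm{Heis}}(\theta u,x)$. The irreducible modules of the lattice vertex operator algebra $V_{2\Z}$ are $V_{q+2\Z}=\coprod_{p\in q+2\Z}\mathcal{F}_p$. They have intertwining operators $V_{p+2\Z}\times V_{q+2\Z}\to V_{p+q+2\Z}$ which restrict on each pair of Heisenberg summands to a root of unity times $\cY^{\mathrm{Heis}}$ (\cite{DL}, Chapter 12). These do not vanish on any pair of non-zero vectors, and their coefficients span the target.

By \cite{DMZ} and Section 3 of \cite{DGH}, $M_0\otimes M_0=V_{2\Z}^+$. The four modules $M_h\otimes M_{h'}$ with $h,h'\in\{0,\frac{1}{2}\}$ are the $\theta$-eigenspaces of $V_{2\Z}$ and $V_{1+2\Z}$. Moreover, $M_{1/16}\otimes M_{1/16}$ is isomorphic to both $V_{1/2+2\Z}$ and $V_{-1/2+2\Z}$, which $\theta$ interchanges.

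For every allowed triple of these five modules, we obtain a non-zero intertwining operator from a lattice one by restricting it, composing with $\theta$ if necessary, and projecting by $\frac{1}{2}(1\pm\theta)$ if necessary (compare \cite{A}). For instance, $V_{1/2+2\Z}\times V_{\mp1/2+2\Z}$ maps onto $V_{2\Z}$ and $V_{1+2\Z}$, and the projections give the four channels. The fusion rules are at most $1$. So each tensor product of two of our chosen operators which involves only these five modules is a multiple of an operator just described.

If $F$ has spin set $S$, then $FF_S$ is a matrix coefficient of a product of $r$ such operators. Expand the projections and move every $\theta$ to the right, where it fixes $\vac$. This writes $FF_S$ as a finite sum of terms
\begin{equation}\label{coulomb}
 c\,\langle\vac',\cY^{\mathrm{Heis}}(\tilde u_1,x_1)\cdots\cY^{\mathrm{Heis}}(\tilde u_r,x_r)\vac\rangle,\qquad|c|_2\leq C_1^r.
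\end{equation}
Here the $\tilde u_k\in\mathcal{F}_{q_k}$ come from a finite set depending only on $X_0$, and $q_k\notin\Z$ exactly when $k\in S$.

By Wick's theorem, the matrix coefficient in \eqref{coulomb} is $\prod_{k<l}x_{kl}^{q_kq_l}$ times a polynomial in the $x_{kl}^{-1}$. Each coefficient of this polynomial is a sum of products of $O(r)$ numbers from a fixed finite set, so it has absolute value at most $C_2^r$. Now $q_kq_l\in-\frac{1}{4}+\frac{1}{2}\Z$ if $k,l\in S$, and $q_kq_l\in\frac{1}{2}\Z$ otherwise. Therefore $FF_S\in\Pi_S^{-1/4}\E(C^r)$. This proves the first assertion, since $F_S\neq0$ by \eqref{normal}.

When $F=F_S$, the vector $\tilde u_k$ is a multiple of $e^{\pm1/2}$ for $k\in S$ and of $\vac$ otherwise. The intermediate module between two consecutive pairs of $S$ lies in $V_{2\Z}$, so the two charges in each pair are opposite. Thus only the functions $\Pi_S^{-1/4}w_A$ occur, and $\Phi_S=\sum_Ac_Aw_A$. Each of these functions is $\prod_jx_{s_{2j-1}}^{-1/4}$ times a power series in the ratios $x_{s_{j+1}}/x_{s_j}$ with constant term $1$. By \eqref{normal}, the same is true of $F_S^2$. Hence $\sum_Ac_A=1$, and so $\max_A|c_A|_2\geq1$.

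The polynomials $w_A^2$ are linearly independent over any field. Indeed, given $A$, identify for each $j<m$ the variable of the $j$th pair which is in $A$ with the variable of the $(j+1)$st pair which is not in $A$. This substitution kills $w_{A'}^2$ exactly when $A'\neq A$. Passing to the residue field, we get $|\sum_Ac_A^2w_A^2|_2=\max_A|c_A|_2^2$. The cross terms in $\Phi_S^2$ carry a factor $2$ and are strictly smaller. This proves the second assertion.

If $|S|\leq2$, there is one transversal, and $w_A=1$. For $S=\{1,2,3,4\}$, we have
\begin{equation*}
 F_S^2=(x_{12}x_{34})^{-1/4}\left(c_1\eta^{1/4}+c_2\eta^{-1/4}\right),\qquad\eta=\frac{x_{13}x_{24}}{x_{14}x_{23}},
\end{equation*}
with $c_1+c_2=1$. Set $x_4=0$. By \eqref{normal}, the expression in parentheses has no term linear in $x_3$, which forces $c_1=c_2$.
\end{proof}

We return to a framed vertex operator algebra $V$ and fix a decomposition of $V$ into modules $W_H$. Call a vector \textit{pure} if it lies in one summand and is a tensor product of homogeneous vectors. The correlation function
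\begin{equation*}
 G(v_1,\ldots,v_r)=\langle\vac',Y(v_1,x_1)\cdots Y(v_r,x_r)\vac\rangle
\end{equation*}
is rational, with poles only along the $x_{kl}=0$. If $v_k\in V^{\alpha_k}$, it vanishes unless $\alpha_1+\cdots+\alpha_r=\emptyset$. We call such a sequence $(\alpha_1,\ldots,\alpha_r)$ in $\cD$ \textit{balanced}, and we put
\[S_i=\{k\,\vert\,i\in\alpha_k\}\qquad(i\in\Omega).\]

The components of $Y$ among the summands are multiples of tensor products of our chosen operators, and only finitely many scalars are involved. For pure $v_k$, summing over the intermediate summands therefore expresses $G$ as a linear combination of products $F_1\cdots F_n$, where $F_i$ is a block with spin set $S_i$. Let $\widehat G(v_1,\ldots,v_r)\in\K^{\otimes n}$ be the same combination of the tensors $F_1\otimes\cdots\otimes F_n$, with tensor products taken over $\C$. Replacing $v_k$ by $L^{(i)}(-1)v_k$ has the effect of applying $\partial_k$ to the $i$th tensor factor of $\widehat G$.

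If the $v_k$ come from a fixed finite set of pure vectors, Lemma \ref{boson} gives
\begin{equation}\label{factor}
 \widehat G(v_1,\ldots,v_r)=\Big(\bigotimes_{i\in\Omega}F_{S_i}\Phi_{S_i}^{-1}\Big)E.
\end{equation}
Here $E$ is a linear combination of tensor products of monomials, with coefficients of absolute value at most $C^r$. Here and below, $C$ denotes a constant which may change from line to line but does not depend on $r$ or on the balanced sequence.

\begin{lemma}\label{lower}
There is a finite set $X$ of pure vectors such that, for every balanced sequence $(\alpha_1,\ldots,\alpha_r)$, some $v_k\in X\cap V^{\alpha_k}$ satisfy $|G(v_1,\ldots,v_r)|_2\geq1$.
\end{lemma}
\begin{proof}
Choose a non-zero $y_\beta\in V^\beta$ for each $\beta\in\cD$, with $y_\emptyset=\vac$. By \eqref{grading}, each $y_{\alpha+\beta}$ is a finite sum of vectors $u_my_\beta$ with $u\in V^\alpha$ pure. Let $X$ consist of the vectors $u$ that occur. Iterating these expressions writes $1=\langle\vac',y_\emptyset\rangle$ as a finite sum of coefficients of functions $G(v_1,\ldots,v_r)$ with $v_k\in X\cap V^{\alpha_k}$. One of these coefficients has absolute value at least $1$.
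\end{proof}

\section{Denominators of derivatives of correlation functions}

In this section we fix $b^1,\ldots,b^d\in\Z^n$ and study the commuting operators $\delta_j=2L_{b^j}(-1)$. We introduce variables $t_{k,j}$ for $1\leq k\leq r$ and $1\leq j\leq d$. For $f\in\K[[t]]$, define
\begin{equation*}
 \|f\|=\sup_\mu|(\partial_t^\mu f)(0)|_2,
\end{equation*}
where $\mu$ runs over all multi-indices, and call $f$ \textit{bounded} if $\|f\|<\infty$. By the Leibniz rule, $\|fg\|\leq\|f\|\,\|g\|$. Let $\cH$ be the ring of series with $\|f\|\leq1$, and let $\cH_0$ be the ideal of those without constant term.

If $f\in\cH_0$, then $f^m/m!\in\cH$ for all $m$, by induction on the order of the derivative. So substituting elements of $\cH_0$ for the variables preserves boundedness. Since $2^mm!\binom{1/2}{m}$ is an odd integer, we also obtain
\begin{equation}\label{hurwitz}
 e^f,\ (1+f)^{-1},\ (1+2f)^{1/2}\in1+\cH_0,\qquad(1+4f)^{1/2}\in1+2\cH_0.
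\end{equation}
Roots of series with constant term $1$ are always taken to have constant term $1$. We call the elements of the group $1+\cH_0$ \textit{units}. For units $f$ and $g$, we write $f\sim g$ if $f-g\in2\cH_0$. This relation is compatible with products and inverses, and by \eqref{hurwitz} it implies that $(f/g)^{1/2}$ is a unit.

For $f\in\K$ and $a\in\Z^d$, let $f_a\in\K[[t]]$ be the Taylor expansion of $f$ under the substitution $x_k\mapsto x_k+2\sum_ja_jt_{k,j}$. The map $f\mapsto f_a$ is a ring homomorphism. For $f\neq0$, put $f[a]=f_a/f$. We identify a subset $J\subseteq\{1,\ldots,d\}$ with its indicator vector, and write $f[j]$ for $f[\{j\}]$.

\begin{lemma}\label{sqrt}
Let $a\in\Z^d$ and $J=\{j\,\vert\,a_j\text{ is odd}\}$.
\begin{enumerate}
\item If $f\in\C(x)^\times$, then $f[a]\sim1$.
\item If $w\in\K$ and $w^2\in\C(x)^\times$, then $w[a]$ is a unit and $w[a]\sim\prod_{j\in J}w[j]$.
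\item $\Phi_S[a]$ is a unit and $\Phi_S[a]\sim\Phi_S[J]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiation does not increase the Gauss norm of a polynomial $f$. Hence
\[f[a]\in1+2\sum_ja_j\ell_j+4\cH_0,\qquad\text{where }\ell_j=\sum_kt_{k,j}\,\partial_kf/f\in\cH_0.\]
It follows that $f[a]\in1+2\cH_0$ and $f[a]\prod_jf[j]^{-a_j}\in1+4\cH_0$. Both statements pass to quotients of polynomials. Apply them to $f=w^2$ and take square roots. This shows that $w[a]$ is a unit and $w[a]\sim\prod_jw[j]^{a_j}$, and the second assertion follows because $w[j]^2\sim1$. Finally, by Lemma \ref{boson},
\begin{equation}\label{average}
 \Phi_S[a]=\sum_A\gamma_Aw_A[a],\qquad\gamma_A=\frac{c_Aw_A}{\Phi_S},\qquad|\gamma_A|_2\leq1,\qquad\sum_A\gamma_A=1,
\end{equation}
so the third assertion follows from the second.
\end{proof}

In particular, $\|e_a\|\leq c$ for $e\in\E(c)$. Also, $e_a$ is bounded for every $e\in\E$, since $e$ is a sum of elements with rational squares.

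For $i\in\Omega$, put $a^{(i)}=(b^1_i,\ldots,b^d_i)$ and $J_i=\{j\,\vert\,b^j_i\text{ is odd}\}$. To a balanced sequence we attach the series
\begin{equation}\label{theta}
 \Theta=\prod_{i\in\Omega}F_{S_i}[a^{(i)}]=\prod_{i\in\Omega}\Pi_{S_i}[a^{(i)}]^{-1/8}\cdot\prod_{i\in\Omega}\Phi_{S_i}[a^{(i)}]^{1/2}.
\end{equation}
This one series controls all the correlation functions belonging to the sequence:

\begin{propo}\label{reduction}
\begin{enumerate}
\item If the $v_k\in V^{\alpha_k}$ come from a fixed finite set of pure vectors, then
\[|G(\delta^{\mu_1}v_1,\ldots,\delta^{\mu_r}v_r)|_2\leq C^r\|\Theta\|\]
for all products $\delta^{\mu_k}$ of the operators $\delta_j$.
\item If an integral form of $V$ contains all the $2\omega_{b^j}$, then $\Theta$ is bounded for every balanced sequence.
\end{enumerate}
\end{propo}
\begin{proof}
Define a ring homomorphism $\rho:\K^{\otimes n}\to\K[[t]]$ by $\rho(f_1\otimes\cdots\otimes f_n)=\prod_i(f_i)_{a^{(i)}}$. The derivatives of $\rho(\widehat G(v_1,\ldots,v_r))$ at $t=0$ are precisely the functions $G(\delta^{\mu_1}v_1,\ldots,\delta^{\mu_r}v_r)$. By \eqref{factor},
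\begin{equation*}
 \rho(\widehat G)=\Theta\cdot\rho(E)\prod_i\frac{F_{S_i}}{\Phi_{S_i}}\,\Phi_{S_i}[a^{(i)}]^{-1}.
\end{equation*}
Since $|F_S/\Phi_S|_2=|\Phi_S|_2^{-1/2}\leq1$, Lemma \ref{sqrt} gives the first assertion.

Now suppose an integral form $V_\Z$ contains the $2\omega_{b^j}$. Correlation functions of vectors in $V_\Z$ have integer coefficients, the $\delta_j$ preserve $V_\Z$, and $V_\Z$ spans $V$. So $\rho(\widehat G(v_1,\ldots,v_r))$ is bounded for all pure $v_k$. By Lemma \ref{lower}, we may choose the $v_k$ so that $\widehat G\neq0$. Every partial derivative $\partial^\nu\widehat G$ in the $nr$ variables of $\K^{\otimes n}$ arises by applying operators $L^{(i)}(-1)$ to the $v_k$. Hence $\rho(\partial^\nu\widehat G)$ is bounded too.

Put $P=\bigotimes_iF_{S_i}$. Since $\partial_kF_S/F_S\in\E$, the elements $P^{-1}\partial^\nu\widehat G$ lie in $\E^{\otimes n}$. They generate a non-zero ideal of $\E^{\otimes n}$ which is stable under all partial derivatives.

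We claim that such an ideal contains $1$. The ring $\E^{\otimes n}$ is a localization of $R^{\otimes n}$, where $R=\C[x_k,x_{kl}^{\pm1/2}]$. The ring $R^{\otimes n}$ is the coordinate ring of a smooth irreducible affine variety, on which the $nr$ variables are local coordinates at every point. A non-zero function has a non-vanishing partial derivative of some order at each point. The claim now follows from the Nullstellensatz.

Thus $P$ is a finite sum $\sum_\nu e_\nu\,\partial^\nu\widehat G$ with $e_\nu\in\E^{\otimes n}$. Each $\rho(e_\nu)$ is bounded. So $\rho(P)$ is bounded, and it is a non-zero constant multiple of $\Theta$.
\end{proof}

The main result of this section decides when $\Theta$ is bounded:

\begin{theo}\label{estimate}
Suppose $b^j(\alpha\cap\beta)\in4\Z$ for all $j$ and all $\alpha,\beta\in\cD$.
\begin{enumerate}
\item If $(b^jb^{j'})(\alpha\cap\beta\cap\gamma)$ is even for all $j,j'$ and all $\alpha,\beta,\gamma\in\cD$, then $\|\Theta\|\leq C^r$ for every balanced sequence of every length $r$.
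\item Otherwise, $\Theta$ is unbounded for some balanced sequence of length $3$ or $4$.
\end{enumerate}
\end{theo}

We first prove three lemmas. The first deals with the factors $\Pi_{S_i}$ in \eqref{theta}. Put $\tau_{kl,j}=(t_{k,j}-t_{l,j})/x_{kl}$.

\begin{lemma}\label{pilemma}
Under the hypothesis of Theorem \ref{estimate}, $\prod_i\Pi_{S_i}[a^{(i)}]^{-1/8}$ is a unit times
\begin{equation*}
 \exp\Big(\frac{1}{2}\sum_{k<l}\sum_{j<j'}(b^jb^{j'})(\alpha_k\cap\alpha_l)\,\tau_{kl,j}\tau_{kl,j'}\Big).
\end{equation*}
\end{lemma}
\begin{proof}
The logarithm of the product is
\begin{equation*}
 \sum_{k<l}\ \sum_{m\geq1}(-1)^m2^{m-3}(m-1)!\sum_{i\in\alpha_k\cap\alpha_l}\frac{1}{m!}\Big(\sum_jb^j_i\tau_{kl,j}\Big)^m.
\end{equation*}
The terms with $m\geq3$ lie in $\cH_0$. So do the terms with $m=1$, by hypothesis. For $m=2$, the coefficient of $\tau_{kl,j}^2/2$ is $\frac{1}{2}(b^jb^j)(\alpha_k\cap\alpha_l)$, which is an integer because $(b^j_i)^2\equiv b^j_i$ modulo $2$. Only the displayed mixed terms remain.
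\end{proof}

The next lemma extracts a square root which the individual factors do not have in $\cH$.

\begin{lemma}\label{auxiliary}
Suppose $U\subseteq\Omega$ and $|U\cap\alpha\cap\beta\cap\gamma|$ is even for all $\alpha,\beta,\gamma\in\cD$. Then for every $J\subseteq\{1,\ldots,d\}$ and either choice of sign,
\begin{equation*}
 \Big\|\Big(\prod_{i\in U}\Phi_{S_i}[J]\Big)^{\pm1/2}\Big\|\leq C^r.
\end{equation*}
\end{lemma}
\begin{proof}
Choose a basis $\beta_1,\beta_2,\ldots$ of $\cD$. For $\alpha=\sum_p\epsilon_p\beta_p$ with $\epsilon_p\in\{0,1\}$, inclusion-exclusion gives
\begin{equation*}
 |U\cap\alpha|\equiv\sum_p\epsilon_p|U\cap\beta_p|-2\sum_{p<q}\epsilon_p\epsilon_q|U\cap\beta_p\cap\beta_q|+4\sum_{p<q<s}\epsilon_p\epsilon_q\epsilon_s|U\cap\beta_p\cap\beta_q\cap\beta_s|
\end{equation*}
modulo $8$. All these intersection numbers are even. So modulo $8$, $|U\cap\alpha|$ is an integral combination of the functions $2\epsilon_p$ and $4\epsilon_p\epsilon_q$.

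List the coordinate functionals $\cD\to\mathbb{F}_2$ indexed by $U$, and define the weight of $\alpha$ to be the number of listed functionals which do not vanish on it. Appending two copies of $\epsilon_p$ adds $2\epsilon_p$ to the weight. Appending two copies of $\epsilon_p+\epsilon_q$ adds $2\epsilon_p+2\epsilon_q-4\epsilon_p\epsilon_q$. Thus we can append pairs of equal functionals until all weights are divisible by $8$. We then append zero functionals to obtain a list $\lambda_1,\ldots,\lambda_{n'}$ with $n'$ a positive multiple of $16$.

Let $\alpha\mapsto\alpha'$ be the resulting linear map from $\cD$ to words of length $n'$. By Theorem \ref{ly}, its image and the all-ones word span the $\frac{1}{16}$-code of a framed vertex operator algebra $V'$. Note that $V'$ depends only on $U$ and $\cD$.

The sequence $(\alpha'_1,\ldots,\alpha'_r)$ is balanced, with spin sets $S'_m=\{k\,\vert\,\lambda_m(\alpha_k)=1\}$. Set
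\begin{equation*}
 \pi=\prod_m\Pi_{S'_m}^{1/8}=\prod_{k<l}x_{kl}^{|\alpha'_k\cap\alpha'_l|/8},\qquad g=\pi\prod_mF_{S'_m}.
\end{equation*}
Then $\pi$ is a monomial, because $|\alpha'_k\cap\alpha'_l|\in4\Z$. Also $g^2=\prod_m\Phi_{S'_m}$, so $|g|_2\geq1$.

Apply Lemma \ref{lower} and \eqref{factor} to $V'$. We obtain a rational function $G'$ with $|G'|_2\geq1$ and $G'=e/(\pi g)$ for some $e\in\E(C^r)$. Therefore
\begin{equation*}
 g[J]=\frac{e_J}{\pi G'g}\,\pi[J]^{-1}G'[J]^{-1},
\end{equation*}
and Lemma \ref{sqrt} shows that $\|g[J]\|\leq C^r$. Each appended pair of functionals contributes a unit $\Phi_S[J]$ to $g[J]$, and each zero functional contributes $1$. This proves the bound for the exponent $\frac{1}{2}$. The bound for $-\frac{1}{2}$ follows on dividing by the unit $\prod_{i\in U}\Phi_{S_i}[J]$.
\end{proof}

To separate the different directions $j$, define for non-empty $I\subseteq\{1,\ldots,d\}$
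\begin{equation*}
 \Delta_I\Phi_S=\prod_{J\subseteq I}\Phi_S[J]^{(-1)^{|I|-|J|}},\qquad\text{so that}\qquad\Phi_S[J]=\prod_{\emptyset\neq I\subseteq J}\Delta_I\Phi_S.
\end{equation*}
The last lemma explains why there is no obstruction involving three or more of the $b^j$.

\begin{lemma}\label{three}
If $|I|\geq3$, then $\|(\Delta_I\Phi_S)^{1/2}\|\leq2^{r|I|}$.
\end{lemma}
\begin{proof}
For $k\in S$, let $R_k=\prod_{l\in S\setminus\{k\}}(x_k-x_l)$ and $\xi_{k,j}=R_k[j]^{-1/2}-1\in\cH_0$. Every transversal $A$ satisfies
\begin{equation*}
 w_A^2=\pm\,\Pi_S\,\Pi_A^2\prod_{k\in A}R_k^{-1}.
\end{equation*}
By Lemma \ref{sqrt}, $w_A[j]\sim\Pi_S[j]^{1/2}\prod_{k\in A}(1+\xi_{k,j})$. Then \eqref{average} gives
\begin{equation*}
 \Phi_S[J]\sim\phi_J(\xi)\prod_{j\in J}\Pi_S[j]^{1/2},\qquad\phi_J(Z)=\sum_A\gamma_A\prod_{j\in J}\prod_{k\in A}(1+Z_{k,j}).
\end{equation*}
The factors $\Pi_S[j]^{1/2}$ cancel in the alternating product. Hence $\Delta_I\Phi_S\sim1+y(\xi)$, where
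\[1+y=\prod_{J\subseteq I}\phi_J^{(-1)^{|I|-|J|}}.\]
This is a power series in at most $r|I|$ variables $Z_{k,j}$, and its coefficients have absolute value at most $1$.

If we set $Z_{k,j}=0$ for one $j\in I$ and all $k$, the factors cancel in pairs and $y$ vanishes. So every term of $y$ has degree at least $3$. Since $|\binom{1/2}{m}|_2\leq4^m$, the coefficient of $Z^\mu$ in $(1+y)^{1/2}$ has absolute value at most $2^{2|\mu|/3}$. On the other hand, $\|\xi^\mu\|\leq\prod_{k,j}|\mu_{k,j}!|_2$. Finally,
\[2^{2m/3}|m!|_2=2^{s(m)-m/3}\leq2\]
for all $m\geq0$, because $m\geq2^{s(m)}-1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Put $U_I=\{i\in\Omega\,\vert\,I\subseteq J_i\}$. By Lemma \ref{sqrt}, the second product in \eqref{theta} is a unit times
\begin{equation}\label{expansion}
 \prod_{i\in\Omega}\Phi_{S_i}[J_i]^{1/2}=\prod_{I\neq\emptyset}\ \prod_{i\in U_I}(\Delta_I\Phi_{S_i})^{1/2}.
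\end{equation}

Assume the parity condition of the first assertion. Then the first product in \eqref{theta} is a unit by Lemma \ref{pilemma}. If $I=\{j,j'\}$, where possibly $j=j'$, then
\[|U_I\cap\alpha\cap\beta\cap\gamma|\equiv(b^jb^{j'})(\alpha\cap\beta\cap\gamma)\equiv0\pmod2.\]
So the factor of \eqref{expansion} indexed by $I$ is a product of at most three series covered by Lemma \ref{auxiliary}. The factors with $|I|\geq3$ are covered by Lemma \ref{three}. The total number of factors does not depend on $r$, so $\|\Theta\|\leq C^r$.

Now suppose the parity condition fails. It holds for $j=j'$, as in \eqref{divis}, so we may assume that it fails for $b=b^1$ and $b'=b^2$. Setting variables equal to $0$ preserves boundedness. We will set all the $t_{k,j}$ equal to $0$ except for two, which we call $t$ and $t'$.

Suppose first that $(bb')(\alpha\cap\beta)$ is odd for some $\alpha,\beta\in\cD$. Take the sequence $(\alpha,\beta,\alpha+\beta)$, with $t=t_{1,1}$ and $t'=t_{2,2}$. All $\Phi_{S_i}$ equal $1$. By Lemma \ref{pilemma}, $\Theta$ is a unit times $e^{\kappa tt'}$, where $|\kappa|_2=2$. The derivative $\partial_t^m\partial_{t'}^m$ of $e^{\kappa tt'}$ at $0$ is $m!\kappa^m$, of absolute value $2^{s(m)}$. So $\Theta$ is unbounded.

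Otherwise, all the numbers $(bb')(\alpha\cap\beta)$ are even, but some $(bb')(\alpha\cap\beta\cap\gamma)$ is odd. Take the sequence $(\alpha,\beta,\gamma,\alpha+\beta+\gamma)$, with $t=t_{1,1}$ and $t'=t_{1,2}$. The first product in \eqref{theta} becomes a unit. We have $|S_i|=4$ if $i\in\alpha\cap\beta\cap\gamma$, and $|S_i|\leq2$ otherwise. Write $\Phi=\Phi_{\{1,2,3,4\}}$ and $\Delta=\Delta_{\{1,2\}}$. The set $\alpha\cap\beta\cap\gamma$ meets $U_{\{1\}}$ and $U_{\{2\}}$ in an even number of points, and it meets $U_{\{1,2\}}$ in an odd number. So by \eqref{expansion}, $\Theta$ is a unit times $(\Delta\Phi)^{1/2}$.

By Lemma \ref{boson}, $\Phi=\frac{1}{2}(x_{14}x_{23})^{1/2}(1+w)$, where $w=\eta^{1/2}$ and $|w|_2=|1+w|_2=1$. Put $f=w[1]$ and $f'=w[2]$; these are the same series in $t$ and in $t'$, respectively. Lemma \ref{sqrt} gives
\begin{equation*}
 \Delta\Phi\sim\frac{(1+w)(1+wff')}{(1+wf)(1+wf')}=1+w\,\zeta(t)\zeta(t'),\qquad\zeta(t)=\frac{f-1}{1+wf}\in\cH_0.
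\end{equation*}
The linear coefficient of $\zeta$ is $(x_{13}^{-1}-x_{14}^{-1})/(1+w)$, which has absolute value $1$. The series $\zeta^m/m!$ are therefore related to the $t^m/m!$ by a triangular matrix which is invertible over the valuation ring of $\K$. So the compositional inverse of $\zeta$ lies in $\cH_0$.

If $\Theta$ were bounded, substituting this inverse would show that $(1+wtt')^{1/2}$ is bounded. But its derivative $\partial_t^m\partial_{t'}^m$ at $0$ is $\binom{1/2}{m}(m!)^2w^m$, of absolute value $2^{s(m)}$. This contradiction proves the second assertion.
\end{proof}

\section{Integral forms in framed vertex operator algebras}

We can now prove the main result of the paper.

\begin{theo}\label{main}
Let $V$ be a framed vertex operator algebra with frame $\omega^{(1)},\ldots,\omega^{(n)}$ and $\frac{1}{16}$-code $\cD$, and let $\cB$ be any subset of $\Z^n$.
\begin{enumerate}
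\item There is an integral form of $V$ containing $2\omega_b$ for all $b\in\cB$ if and only if
\begin{equation*}
 \sum_{i\in\alpha}b_i\in8\Z\qquad\text{and}\qquad\sum_{i\in\alpha\cap\beta\cap\gamma}b_ib'_i\in2\Z
\end{equation*}
for all $b,b'\in\cB$ and $\alpha,\beta,\gamma\in\cD$.
\item There is an integral form of $V$ containing $\omega$ and all these vectors if and only if, in addition, $n\in4\Z$ and $\sum_{i\in\Omega}b_i\in2\Z$ for all $b\in\cB$.
\end{enumerate}
In either case, the integral form can be chosen so that its $\Zh$-span is any prescribed $\Zh$-form of $V$ containing the frame.
\end{theo}
\begin{proof}
We begin with necessity. Suppose an integral form $V_\Z$ contains $2\omega_b$ for all $b\in\cB$. Then $2L_b(0)$ preserves a full lattice in each weight space, so its eigenvalues are algebraic integers. On a lowest weight vector of $W_H\subseteq V^\alpha$, the eigenvalue is $2\sum_ib_ih_i\in\frac{1}{8}b(\alpha)+\Z$. This proves \eqref{condone}, and hence \eqref{divis}.

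Given $b,b'\in\cB$, apply Section 4 with $d=2$, $b^1=b$ and $b^2=b'$. By Proposition \ref{reduction}, $\Theta$ is bounded for every balanced sequence. So Theorem \ref{estimate} gives \eqref{condtwo}. If also $\omega\in V_\Z$, then
\[L(2)\omega=\tfrac{n}{4}\vac\qquad\text{and}\qquad L(2)(2\omega_b)=\tfrac{1}{2}b(\Omega)\vac\]
lie in $\Z\vac$, which gives \eqref{condomega}.

Conversely, assume \eqref{condone} and \eqref{condtwo}, and in the second case assume \eqref{condomega} as well. Let $\cB_1\subseteq\Z^n$ be the group generated by all products $2^{k-1}b_{(1)}\cdots b_{(k)}$, where $k\geq1$ and $b_{(1)},\ldots,b_{(k)}\in\cB$. Let $\cB_0\subseteq\cB_1$ be the group generated by $\cB$ and $2\cB_1$. Note that $2bb'\in\cB_1$ whenever $b,b'\in\cB_1$. Checking on generators, we see from \eqref{divis} and \eqref{condtwo} that
\begin{equation}\label{bone}
 b(\alpha\cap\beta)\in4\Z,\qquad(bb')(\alpha\cap\beta\cap\gamma)\in2\Z\qquad(b,b'\in\cB_1).
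\end{equation}
It follows that \eqref{condone} holds for all $b\in\cB_0$. In the second case, $b(\Omega)$ is even for all $b\in\cB_1$.

Let $\mathfrak{g}$ be the $\Z$-span of the following operators: the identity; the $2L_b(m)$ with $m$ odd and $b\in\cB_1$; the $2L_b(m)$ with $m$ even and $b\in\cB_0$; and, in the second case, all the $L(m)$. By \eqref{comm},
\begin{align*}
 [2L_b(m),2L_{b'}(k)]&=(m-k)\,2L_{2bb'}(m+k)+(bb')(\Omega)\binom{m+1}{3}\delta_{m+k,0},\\
 [L(m),2L_b(k)]&=(m-k)\,2L_b(m+k)+\frac{b(\Omega)}{2}\binom{m+1}{3}\delta_{m+k,0}.
\end{align*}
Since $m-k$ is even whenever $m+k$ is, $\mathfrak{g}$ is a Lie ring. In both cases $[L(-1),\mathfrak{g}]\subseteq\mathfrak{g}$.

Let $V_{\Zh}$ be a $\Zh$-form containing the frame; one exists by Theorem \ref{dlr}. The space of lowest weight vectors of each weight $H$ is cut out by equations which are rational with respect to $V_{\Zh}$. So we may decompose $V$ into modules $W_H$ whose lowest weight vectors lie in $V_{\Zh}$. Let $X$ consist of these lowest weight vectors together with the $\omega^{(i)}$. This is a finite set of pure vectors which generates $V$.

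Apply Section 4 to a basis $b^1,\ldots,b^d$ of $\cB_1$. By \eqref{bone}, Proposition \ref{reduction} and Theorem \ref{estimate}, there is a constant $C$ such that
\begin{equation*}
 |G(\delta^{\mu_1}v_1,\ldots,\delta^{\mu_r}v_r)|_2\leq C^r
\end{equation*}
for all $r$, all $v_k\in X$, and all $\mu_k$. Choose a power $N\geq4$ of $2$ with $N\geq C$. Let $\mathfrak{X}$ be the $\Z$-span of $\vac$ and of all vectors $L(-1)^m\delta^\mu Nv$ with $v\in X$. Since $L(-1)$ acts on correlation functions by differentiation,
\begin{equation}\label{integral}
 |G(y_1,\ldots,y_r)|_2\leq1\qquad\text{for all }y_1,\ldots,y_r\in\mathfrak{X}.
\end{equation}

We claim that $\mathfrak{X}$ is stable under the generators of $\mathfrak{g}$ with index $m\geq-1$. For $m=-1$ this holds by definition. For $m\geq0$, we commute the generator past the operators $L(-1)$ and $\delta_j$; each commutator is an element of $\mathfrak{g}$ with index $m-1$. By induction on the number of these operators, it suffices to consider the vectors $Nv$ with $v\in X$. A lowest weight vector is killed when $m>0$. It is multiplied by an integer when $m=0$, because \eqref{condone} holds on $\cB_0$. The vector $N\omega^{(i)}$ is multiplied by an integer when $m=0$, is sent into $\Z\vac$ when $m=2$ because $4$ divides $N$, and is killed for all other $m>0$. This proves the claim.

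Now consider the commutator formula
\begin{equation*}
 [2L_b(m),y_k]=\sum_{j\geq0}\binom{m+1}{j}\big(2L_b(j-1)y\big)_{m+1+k-j}.
\end{equation*}
If $m$ and $j$ are both odd, then $\binom{m+1}{j}$ is even. So if $2L_b(m)$ is a generator of $\mathfrak{g}$, each operator $\binom{m+1}{j}2L_b(j-1)$ lies in $\mathfrak{g}$. The same formula holds for $L(m)$. Hence the $\Z$-span of the modes of vectors in $\mathfrak{X}$ is stable under commutators with $\mathfrak{g}$.

Let $B\subseteq V_{\Zh}$ be the vertex subring generated by $NX$, the $2\omega_b$ for $b\in\cB$, and in the second case $\omega$. It is graded and spans $V$. Its elements are integral combinations of vectors $P\vac$, where $P$ is a product of generators of $\mathfrak{g}$ and modes of vectors in $\mathfrak{X}$.

We show that $|\langle\vac',P\vac\rangle|_2\leq1$ by induction on the number of non-identity factors from $\mathfrak{g}$. If there are none, this is \eqref{integral}. Otherwise, choose one such factor, with index $m$. If $m\geq-1$, move it to the right, where it kills $\vac$. If $m\leq-2$, move it to the left, where $\vac'$ vanishes on its image. Every commutator term produced in this way has fewer factors from $\mathfrak{g}$, which completes the induction.

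Lemma \ref{weightzero} now gives an integral form which contains $B$ and spans $V_{\Zh}$ over $\Zh$.
\end{proof}

\begin{rema}
The forms constructed here need not be self-dual, so Theorem \ref{main} does not contain the result of \cite{C}. We have also not treated integral forms containing a vector $\omega_b$ whose coordinates $b_i$ have mixed parity. Such vectors do not occur among the generators \eqref{codegens}.
\end{rema}

\section{Application to codes, $V_{E_8}$, and the moonshine module}

We first record a consequence which holds for every frame.

\begin{corol}\label{allframed}
Every framed vertex operator algebra has an integral form containing $2\omega$ and $16\omega^{(1)},\ldots,16\omega^{(n)}$. This form can be chosen to contain $\omega$ if and only if the central charge $\frac{n}{2}$ is even.
\end{corol}
\begin{proof}
Let $\cB$ consist of $(1,\ldots,1)$ and $8$ times the standard basis vectors. The weights in $\cD$ are divisible by $8$, so \eqref{condone} holds, and \eqref{condtwo} follows from \eqref{divis}. Condition \eqref{condomega} reduces to $n\in4\Z$.
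\end{proof}

The factor $16$ cannot be lowered when $i$ lies in some word of $\cD$, because $L^{(i)}(0)$ then has the eigenvalue $\frac{1}{16}$.

Next we answer the extension question of \cite{M2}. For a code $\cC$, the vectors \eqref{codegens} generate the same vertex subring $L(\frac{1}{2},0)^{\otimes n}_\cC$ as $\omega$ and the vectors $2\sum_{i\in T}\omega^{(i)}$. Taking $\cB$ to be the set of indicator vectors of the words of $\cC$, we obtain:

\begin{corol}\label{codes}
Suppose $n\in4\Z$ and $\cC$ is a binary linear code on $\Omega$ with even weights. Then $L(\frac{1}{2},0)^{\otimes n}_\cC$ is contained in an integral form of $V$ if and only if
\begin{equation*}
 |T\cap\alpha|\in8\Z\qquad\text{and}\qquad|T\cap T'\cap\alpha\cap\beta\cap\gamma|\in2\Z
\end{equation*}
for all $T,T'\in\cC$ and $\alpha,\beta,\gamma\in\cD$.
\end{corol}

For $V=L(\frac{1}{2},0)^{\otimes n}$, the code $\cD$ is zero and both conditions are empty. If moreover $\cC$ separates points, the vectors \eqref{codegens} span the same space as the frame, and we recover Theorem 5.3 of \cite{M2}.

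\begin{exam}
The frame of $V_{E_8}$ used in \cite{DMZ} and in Section 6 of \cite{M2} has $n=16$ and $\cD=\{\emptyset,\Omega\}$. The code $\cC_{16}$ introduced in \cite{M2} has all weights divisible by $8$, so any two of its words meet in a multiple of $4$ points. Both conditions of Corollary \ref{codes} hold. Thus $L(\frac{1}{2},0)^{\otimes16}_{\cC_{16}}$ extends to an integral form of $V_{E_8}$.
\end{exam}

\begin{exam}
The second condition does not follow from the first. Let $\Omega=\mathbb{F}_2^5$, and let $\cC=\cD$ be the first-order Reed--Muller code, consisting of $\emptyset$, $\Omega$ and the affine hyperplanes. By Theorem \ref{ly}, $\cD$ is the $\frac{1}{16}$-code of a holomorphic framed vertex operator algebra $V$ of central charge $16$. The code $\cC$ satisfies the hypotheses of Theorem 5.3 of \cite{M2}, and $|T\cap\alpha|\in\{0,8,16,32\}$ for all $T\in\cC$ and $\alpha\in\cD$.

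So the zero modes of the vectors \eqref{codegens} act by integers on all lowest weight vectors in $V$. By the proof of Proposition 6.1 of \cite{M2}, every $W_H\subseteq V$ has an integral form over $L(\frac{1}{2},0)^{\otimes32}_\cC$. However, five independent hyperplanes meet in exactly one point. Hence no integral form of $V$ contains $L(\frac{1}{2},0)^{\otimes32}_\cC$.
\end{exam}

We finish by showing that the same obstruction is always present for the moonshine module.

\begin{corol}
Fix any frame of $V^\natural$, and let $\cC$ be an even code of length $48$ which contains $\Omega$ and separates its points. Then no integral form of $V^\natural$ contains $L(\frac{1}{2},0)^{\otimes48}_\cC$.
\end{corol}
\begin{proof}
Since $V^\natural$ is holomorphic, $\cD^\perp$ is the even code of words $c$ such that $W_{(c_1/2,\ldots,c_{48}/2)}$ occurs in $V^\natural$ (\cite{DGH}, Section 2). In particular $\Omega\in\cD$. Since $V^\natural_{(1)}=0$, the code $\cD^\perp$ has no word of weight $2$. So the $48$ coordinate functionals are distinct points of the dual space $\cD^*$.

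Suppose such an integral form exists, and let $T,T'\in\cC$. By Corollary \ref{codes}, every polynomial function of degree at most $3$ on $\cD^*$ sums to $0$ over the points indexed by $T\cap T'$. The dual of a third-order Reed--Muller code has no non-zero word of weight less than $16$ (\cite{MS}, Chapter 13). Hence $T\cap T'$ is empty or has at least $16$ points.

Because $\cC$ separates $48$ points, its dimension is at least $4$. So there are four coordinates on which $\cC$ restricts onto all words of length $4$. Choose $T$ and $T'$ restricting to $1100$ and $1010$. The complements of $T$ and $T'$ also lie in $\cC$, so all four parts into which $T$ and $T'$ divide $\Omega$ have at least $16$ points. This gives $48\geq64$, a contradiction.
\end{proof}

By Corollary \ref{allframed}, on the other hand, for each frame of $V^\natural$ there is an integral form containing $\omega$ and all the vectors $16\omega^{(i)}$.

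\end{document}
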